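\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\title{Balancing fractional Brownian motion by a greedy rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luo and Xu proved that $n$ independent paths of fractional Brownian motion with Hurst exponent $H\in(0,1)$ have discrepancy $n^{1/2-H}$ up to logarithmic factors, and gave randomized polynomial-time algorithms for signing them. We give a short, elementary proof of their main theorem. It needs no wavelets, no results from discrepancy theory, and no quoted small-ball estimates. The algorithm orthonormalizes the dyadic samples of each path and picks each sign to minimize a Euclidean norm, in a dimension proportional to the number of paths left. One drift inequality and rotational invariance give its guarantee for all $H$ at once. The algorithm is deterministic and online, and at $H=1/2$ it achieves $\Oo(\log n)$ in place of $\Oo((\log n)^{3/2})$.
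\end{abstract}

\section{Introduction}\label{sec:introduction}

For continuous functions $f_1,\ldots,f_n$ on $[0,1]$, the \emph{loss} of a signing $\sigma\in\{\pm1\}^n$ and the \emph{discrepancy} are
\[
L(\sigma)\coloneqq\Bigl\|\sum_{i=1}^n\sigma_if_i\Bigr\|_\infty,
\qquad
\disc(f_1,\ldots,f_n)\coloneqq\min_{\sigma\in\{\pm1\}^n}L(\sigma).
\]
The corresponding problem for vectors is classical. For worst-case inputs, the basic bounds are due to \citet{spencer1985} and \citet{banaszczyk1998}, and the Gram--Schmidt walk of \citet{bansal2018} makes the latter constructive. For random inputs, second-moment arguments give much smaller values in dimension $o(n)$ \citep{karmarkar1986,costello2009,turner2020}. Random vectors that must be signed on arrival were studied by \citet{aru2018} and \citet{bansal2020}, among others.

\citet{luo2026} considered the case in which the $f_i$ are independent copies of a fractional Brownian motion (fBm) $f$ with Hurst exponent $H\in(0,1)$. This is the continuous centered Gaussian process with
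\begin{equation}\label{eq:fbm}
f(0)=0,\qquad \E\bigl[(f(t)-f(s))^2\bigr]=|t-s|^{2H}.
\end{equation}
They found that the discrepancy grows for $H<1/2$ and decays for $H>1/2$. Their upper bounds start from the wavelet series of \citet{meyer1999}, for which they prove convergence, decay and sampling estimates. The coefficients are then balanced in two ways. One uses the theorem of \citet{turner2020}. The other uses the Gram--Schmidt walk on weighted coefficients, the subgaussian form of Banaszczyk's theorem, Dudley's entropy bound and a boosting step. We know of no other proof. The purpose of this article is to obtain the theorem without any of these tools.

\paragraph{Main results.}
Throughout, $n$ is large, the constants in $\lesssim$, $\asymp$ and $\Oo(\cdot)$ depend only on $H$, and ``with high probability'' means with probability $1-o(1)$. Put $a_0\coloneqq\pi/\sqrt{8\log2}$.

\begin{theorem}\label{thm:main}
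Let $f_1,\ldots,f_n$ be independent fBm paths with Hurst exponent $H\in(0,1)$. Set $c(H)=1/2$ for $H<1/2$ and $c(H)=H+1/2$ for $H\geq1/2$.
\begin{enumerate}
\item[(1)] With high probability,
\[
n^{1/2-H}\lesssim\disc(f_1,\ldots,f_n)\lesssim n^{1/2-H}(\log n)^{c(H)}.
\]
If $H=1/2$ and $\e\in(0,a_0)$ is fixed, then $\disc(f_1,\ldots,f_n)>a_0-\e$ with high probability.
\item[(2)] A deterministic algorithm, which reads at most $n$ values of each path and performs $\Oo(n^3)$ real-arithmetic operations, returns a signing $\sigma$ such that, with high probability,
\[
L(\sigma)\lesssim\Bigl(\log n\sum_{i=1}^n i^{-2H}\Bigr)^{1/2}\asymp
\begin{cases}
n^{1/2-H}\sqrt{\log n}, & 0<H<1/2,\\
\log n, & H=1/2,\\
\sqrt{\log n}, & 1/2<H<1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

This contains Theorem~1.1 of \citet{luo2026}. Part~(1) is the same as theirs. In part~(2), their algorithm is randomized and gives $(\log n)^{3/2}$ at $H=1/2$. It also takes wavelet coefficients as input, and Remark~\ref{rem:input} shows that ours accepts this input too. Their further theorems on the case $H=1/2$ are not treated here.

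We keep two ideas from \citet{luo2026}: the upper bounds balance a truncated Gaussian expansion and treat the remainder as independent noise, and the lower bound is a first-moment estimate. Our expansion is a Gaussian version of L\'evy's midpoint construction. Our second-moment lemma is a crude form of the theorem of \citet{turner2020}, weak enough to prove in a few lines. Our small-ball arguments are classical; see \citet{monrad1995} and \citet{li2001}.

The main change is the algorithm, and its ingredients also have precedents. Each step is the inner product rule analyzed by \citet{aru2018}, which we control by an exponential drift bound in the style of \citet{hajek1982}. \citet{kizildag2026} combine a Euclidean greedy rule with rotational symmetry to bound the operator norm of a signed sum of random matrices. Spending the last signs on fewer and fewer constraints is the idea behind the multiscale majority algorithm \citep{kim1998,abbe2022}. What we add is a schedule that discards the dyadic scales from fine to coarse while preserving rotational symmetry within each scale.

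\paragraph{Organization.}
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:con} closes with the remaining gaps.

\section{Balancing fBm}\label{sec:proof}

Both upper bounds follow one plan. We encode a path by independent standard Gaussian blocks, where block $j$ has dimension $2^j$ and contributes variance at most $2^{-2Hj}$ at any time. The signs are allowed to depend only on the first $\ell_i$ blocks of $f_i$. There are two choices of $\ell_i$.
\begin{itemize}
\item For the existential bound, $2^{\ell_i}\asymp n/\log n$, and we take the best of all $2^n$ signings.
\item For the constructive bound, $2^{\ell_i}\asymp i$, and we sign $f_n,f_{n-1},\ldots,f_1$ greedily.
\end{itemize}
Table~\ref{tab:summary} lists the outcomes. Theorem~\ref{thm:main}(2) is Proposition~\ref{prop:greedy}. The upper bound in Theorem~\ref{thm:main}(1) is Proposition~\ref{prop:exist} for $H\geq1/2$ and follows from Proposition~\ref{prop:greedy} for $H<1/2$. The lower bounds are Proposition~\ref{prop:lower}.

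\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Regime & Proposition~\ref{prop:exist} & Proposition~\ref{prop:greedy} & Proposition~\ref{prop:lower}\\
\midrule
$H<1/2$ & $\Oo(n^{1/2-H}(\log n)^{H+1/2})$ & $\Oo(n^{1/2-H}\sqrt{\log n})$ & $\Omega(n^{1/2-H})$\\
$H=1/2$ & $\Oo(\log n)$ & $\Oo(\log n)$ & $a_0-\e$\\
$H>1/2$ & $\Oo(n^{1/2-H}(\log n)^{H+1/2})$ & $\Oo(\sqrt{\log n})$ & $\Omega(n^{1/2-H})$\\
\bottomrule
\end{tabular}
\caption{The existential, constructive and lower bounds.}\label{tab:summary}
\end{table}

We write $|\cdot|$ for the Euclidean norm. A random variable $X$ has \emph{variance proxy} $v$ if $\E e^{\lambda X}\leq e^{\lambda^2v/2}$ for all $\lambda\in\R$. In that case $\Pp\{|X|>u\}\leq2e^{-u^2/(2v)}$.

\subsection{Dyadic representation}\label{subsec:rep}

We need two textbook facts about fBm. First, Kolmogorov's continuity theorem \citep[Theorem~I.2.1]{revuz1999} and \eqref{eq:fbm} give
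\begin{equation}\label{eq:holder}
\E\,\mathrm{Hol}(f)<\infty,\qquad
\mathrm{Hol}(f)\coloneqq\sup_{0\leq s<t\leq1}\frac{|f(t)-f(s)|}{(t-s)^{H/2}}.
\end{equation}
Second, by \citet{mandelbrot1968}, we can realize $f$ as
\[
f(t)=c_H\int_{-\infty}^t\Bigl((t-u)^{H-1/2}-|u|^{H-1/2}\mathbf 1_{\{u<0\}}\Bigr)\,\mathrm dW(u),
\]
where $W$ is a two-sided Brownian motion and $c_H>0$. For $0\leq s<t$, the integral over $(s,t]$ is independent of $f|_{[0,s]}$ and of the rest of the integral. Computing its variance gives, with $\kappa\coloneqq c_H/\sqrt{2H}$,
\begin{equation}\label{eq:lnd}
\Var\bigl(f(t)\bigm| f|_{[0,s]}\bigr)\geq\kappa^2(t-s)^{2H}.
\end{equation}
In particular, the values of $f$ at distinct positive times are linearly independent in $L^2$.

Let $D_\ell\coloneqq\{k2^{-\ell}:0<k<2^\ell\}$, so that $D_0=\emptyset$ and $D_{j+1}\setminus D_j$ has $2^j$ points. Orthonormalize the random variables
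\[
f(\tfrac12),\quad f(\tfrac14),\ f(\tfrac34),\quad f(\tfrac18),\ldots,f(\tfrac78),\quad\ldots
\]
in $L^2$, in this order. This produces i.i.d.\ $N(0,1)$ variables. Group them into consecutive blocks $g_j\in\R^{2^j}$, $j\geq0$, and define
\[
\phi_j(t)\coloneqq\E[f(t)g_j]\in\R^{2^j},
\qquad
r_\ell(t)\coloneqq f(t)-\sum_{j<\ell}\langle\phi_j(t),g_j\rangle.
\]

\begin{lemma}\label{lem:rep}
For every $\ell\geq0$, the centered Gaussian process $r_\ell$ is independent of $(g_j)_{j<\ell}$, and
\begin{equation}\label{eq:tail}
\sum_{j\geq\ell}|\phi_j(t)|^2\leq\Var r_\ell(t)\leq2^{-2H\ell},\qquad t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
The entries of $(g_j)_{j<\ell}$ form an orthonormal basis of the span of $\{f(s):s\in D_\ell\}$, and $r_\ell(t)$ is the component of $f(t)$ orthogonal to that span. For jointly Gaussian variables, orthogonality implies independence. Some $s\in D_\ell\cup\{0\}$ satisfies $|t-s|\leq2^{-\ell}$, so $\Var r_\ell(t)\leq\Var(f(t)-f(s))\leq2^{-2H\ell}$. The first inequality in \eqref{eq:tail} is Bessel's, since $\phi_j(t)=\E[r_\ell(t)g_j]$ for $j\geq\ell$.
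\end{proof}

Write $g_{i,j}$ and $r_{i,\ell}$ for the blocks and remainders of $f_i$. Suprema will be taken over the grid
\[
T\coloneqq\{k/N:0\leq k\leq N\},\qquad N\coloneqq\lceil n^{6/H}\rceil.
\]
If each $X(t)$, $t\in T$, has variance proxy $v$, then a union bound shows that, with probability at least $1-2/n$,
\begin{equation}\label{eq:union}
\max_{t\in T}|X(t)|\leq\sqrt{2v\log(n|T|)}\lesssim\sqrt{v\log n}.
\end{equation}

\begin{lemma}[Truncation]\label{lem:trunc}
Fix integers $\ell_1,\ldots,\ell_n\geq0$ and let $x_i\coloneqq(g_{i,j})_{j<\ell_i}$. Let $\sigma$ be a signing that is a measurable function of $x_1,\ldots,x_n$, and set
\[
Y_j\coloneqq\sum_{i:\,\ell_i>j}\sigma_ig_{i,j},
\qquad
M\coloneqq\max_{t\in T}\Bigl|\sum_j\langle\phi_j(t),Y_j\rangle\Bigr|.
\]
Then, with high probability,
\[
L(\sigma)\lesssim M+\Bigl(\log n\sum_{i=1}^n2^{-2H\ell_i}\Bigr)^{1/2}+\frac1n.
\]
\end{lemma}

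\begin{proof}
Restricting the supremum in $L(\sigma)$ to $T$ lowers it by at most $n^{-3}\sum_i\mathrm{Hol}(f_i)$. By \eqref{eq:holder} and Markov's inequality, this is at most $1/n$ with high probability. Next,
\[
\sum_i\sigma_if_i(t)=\sum_j\langle\phi_j(t),Y_j\rangle+\sum_i\sigma_ir_{i,\ell_i}(t).
\]
Condition on $x_1,\ldots,x_n$, which fixes $\sigma$. By Lemma~\ref{lem:rep}, the last sum is centered Gaussian with variance at most $\sum_i2^{-2H\ell_i}$. Now apply \eqref{eq:union}.
\end{proof}

\subsection{Two balancing results}\label{subsec:vb}

The first result says that Gaussian vectors of dimension about $n/\log n$ can be balanced almost exactly.

\begin{lemma}[Best signing]\label{lem:second}
Let $1\leq d\leq n/(20\log n)$, and let $x_1,\ldots,x_n\sim N(0,I_d)$ be independent. With high probability, some signing satisfies $|\sum_i\sigma_ix_i|\leq n^{-1/2}$.
\end{lemma}

\begin{proof}
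Let $X_\sigma\coloneqq n^{-1/2}\sum_i\sigma_ix_i\sim N(0,I_d)$, let $K$ be the centered ball of radius $1/n$, and let $Z$ count the signings with $X_\sigma\in K$. Since $K$ contains $[-n^{-3/2},n^{-3/2}]^d$,
\[
p\coloneqq\Pp\{X_\sigma\in K\}\geq n^{-2d}\geq e^{-n/10}.
\]
The ratio $q(\rho)\coloneqq\Pp\{X_\sigma,X_\tau\in K\}/p^2$ depends only on $\rho=\langle\sigma,\tau\rangle/n$, and it is always at most $1/p$. For $|\rho|\leq1/2$, the density of $(X_\sigma,X_\tau)$ is at most $(2\pi)^{-d}(1-\rho^2)^{-d/2}$, whereas $p\geq(2\pi)^{-d/2}e^{-1/(2n^2)}\vol(K)$. In this range, therefore,
\[
q(\rho)\leq e^{1/n^2}(1-\rho^2)^{-d/2}\leq e^{1/n^2}e^{d\rho^2}.
\]
For independent uniform $\sigma$ and $\tau$, the overlap $\rho$ is an average of $n$ independent signs and has variance proxy $1/n$. Thus $\Pp\{|\rho|>1/2\}\leq2e^{-n/8}$. With an independent $z\sim N(0,1)$, we also get
\[
\E e^{d\rho^2}=\E e^{\sqrt{2d}\,z\rho}\leq\E e^{dz^2/n}=(1-2d/n)^{-1/2}.
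\]
Hence
\[
\frac{\E Z^2}{(\E Z)^2}=\E q(\rho)\leq e^{1/n^2}(1-2d/n)^{-1/2}+2e^{-n/8+n/10}=1+o(1),
\]
and $\Pp\{Z>0\}\geq(\E Z)^2/\E Z^2=1-o(1)$.
\end{proof}

The second result describes a single greedy step.

\begin{lemma}[Greedy step]\label{lem:step}
For $y\in\R^d$ and $x\sim N(0,I_d)$, let $R\coloneqq\min\{|y+x|,|y-x|\}$. Then
\[
\E e^{R}\leq e^{|y|-1/4}+e^{6d}.
\]
\end{lemma}

\begin{proof}
Suppose first that $|y|\leq4d$. Then $R\leq4d+\|x\|_1$. Since $\E e^{|z|}\leq2\sqrt e\leq e^2$ for $z\sim N(0,1)$, we get $\E e^R\leq e^{6d}$. This includes the trivial case $d=0$.

Now suppose that $|y|>4d$, and put $z\coloneqq\langle x,y\rangle/|y|\sim N(0,1)$. Concavity of the square root gives
\[
R=\sqrt{|y|^2-2|y||z|+|x|^2}\leq|y|-|z|+\frac{|x|^2}{8d}.
\]
We have $\E e^{-2|z|}\leq\sqrt{2/\pi}\int_0^\infty e^{-2u}\,\mathrm du=1/\sqrt{2\pi}$. By Bernoulli's inequality, we also have $\E e^{|x|^2/(4d)}=(1-\frac1{2d})^{-d/2}\leq\sqrt2$. The Cauchy--Schwarz inequality then yields $\E e^R\leq\pi^{-1/4}e^{|y|}\leq e^{|y|-1/4}$.
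\end{proof}

\subsection{The existential upper bound}\label{subsec:eb}

\begin{proposition}\label{prop:exist}
For every $H\in(0,1)$, with high probability, $\disc(f_1,\ldots,f_n)\lesssim n^{1/2-H}(\log n)^{H+1/2}$.
\end{proposition}

\begin{proof}
Let $\ell$ be the largest integer with $2^\ell\leq n/(20\log n)$. In Lemma~\ref{lem:trunc}, take every $\ell_i=\ell$, and let $\sigma$ be the lexicographically first minimizer of $|\sum_i\sigma_ix_i|$. Since $\sum_j|\phi_j(t)|^2\leq1$ by \eqref{eq:tail}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:second} give $M\leq|\sum_i\sigma_ix_i|\leq n^{-1/2}$ with high probability. Therefore, with high probability,
\[
L(\sigma)\lesssim n^{-1/2}+2^{-H\ell}\sqrt{n\log n}\lesssim n^{1/2-H}(\log n)^{H+1/2}.\qedhere
\]
\end{proof}

\subsection{The constructive upper bound}\label{subsec:cb}

Set $\ell_i\coloneqq\lfloor\log_2(1+i/48)\rfloor$. Then $x_i=(g_{i,j})_{j<\ell_i}$ is a standard Gaussian vector of dimension $d_i\coloneqq2^{\ell_i}-1$. The sequence $d_i$ is nondecreasing, and
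\begin{equation}\label{eq:schedule}
d_i\leq i/48,\qquad 2^{\ell_i}\geq i/96.
\end{equation}

\paragraph{The algorithm.}
Start from $S_{n+1}=0\in\R^{d_n}$. For $i=n,n-1,\ldots,1$, let $y_i$ consist of the first $d_i$ coordinates of $S_{i+1}$, and set
\begin{equation}\label{eq:alg}
\sigma_i\coloneqq
\begin{cases}
-1&\text{if }\langle y_i,x_i\rangle>0,\\
+1&\text{otherwise},
\end{cases}
\qquad
S_i\coloneqq y_i+\sigma_ix_i.
\end{equation}
Thus $\sigma_i$ minimizes $|S_i|$, and it is chosen before $f_{i-1},\ldots,f_1$ are read. To compute the $x_i$, take one Cholesky factorization of the covariance matrix of $(f(t))_{t\in D_{\ell_n}}$, in the order of Section~\ref{subsec:rep}. Each $x_i$ then comes from $d_i$ values of $f_i$ by a triangular solve. The total cost is $\Oo(n^3)$ operations.

\begin{proposition}\label{prop:greedy}
Let $V_n\coloneqq\sum_{i=1}^ni^{-2H}$. With high probability, the signing \eqref{eq:alg} satisfies $L(\sigma)\lesssim\sqrt{V_n\log n}$.
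\end{proposition}

\paragraph{Heuristics on the choice of $\ell_i$.}
A greedy step lowers the norm by a constant as long as the norm exceeds a fixed multiple of the dimension. So if the dimension falls at a slow linear rate, the norm keeps up with it. Block $j$ is then discarded with norm $\Oo(2^j)$. By symmetry, its coordinates have size about $2^{j/2}$, compared with $\sqrt n$ under random signs. The proof makes these two observations precise.

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
Let $Y_j$, $0\leq j<\ell_n$, and $M$ be as in Lemma~\ref{lem:trunc}. By \eqref{eq:schedule}, $\sum_i2^{-2H\ell_i}\lesssim V_n$. As $V_n\geq1$, it suffices to show that $M\lesssim\sqrt{V_n\log n}$ with high probability.

\medskip\noindent\emph{Step 1: the norms of the $Y_j$.}
The vector $x_i$ is independent of $y_i$, and $|y_i|\leq|S_{i+1}|$. Lemma~\ref{lem:step} and $6d_i\leq i/8$ give
\[
\E e^{|S_i|}\leq e^{-1/4}\,\E e^{|S_{i+1}|}+e^{i/8}.
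\]
So $u_i\coloneqq\E e^{|S_i|-i/8}$ satisfies $u_i\leq e^{-1/8}u_{i+1}+1\leq\frac89u_{i+1}+1$. Since $u_{n+1}\leq1$, downward induction gives $u_i\leq9$ for all $i$.

We have $\ell_i>j$ exactly when $i\geq i_j\coloneqq48(2^{j+1}-1)$. Hence $Y_j$ is block $j$ of $S_{i_j}$. Using $i_j/8\leq12\cdot2^j$ and $w_+\leq e^w$, we obtain
\begin{equation}\label{eq:excess}
\E\bigl(|Y_j|-12\cdot2^j\bigr)_+\leq9.
\end{equation}

\noindent\emph{Step 2: the directions of the $Y_j$.}
For each $j$, fix an orthogonal matrix $U_j$ of size $2^j$, and replace every $g_{i,j}$ by $U_jg_{i,j}$. This preserves the joint law of the $x_i$. The algorithm only discards whole blocks, so by downward induction on $i$ the replacement also preserves every inner product $\langle y_i,x_i\rangle$ and every sign. It therefore turns $(Y_j)_j$ into $(U_jY_j)_j$, and these two families have the same law. Averaging over independent Haar-distributed $U_j$ shows that
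\begin{equation}\label{eq:polar}
(Y_j)_j\stackrel{d}{=}\bigl(|Y_j|\,\theta_j\bigr)_j,
\end{equation}
where $\theta_j$ is uniform on the unit sphere of $\R^{2^j}$, and the $\theta_j$ are independent of each other and of $(Y_j)_j$.

If $\theta$ is uniform on the unit sphere of $\R^d$, then $\langle b,\theta\rangle$ has variance proxy $|b|^2/d$. Indeed, its odd moments vanish, and for $g\sim N(0,I_d)$ the polar decomposition and Jensen's inequality give
\[
\E\langle b,\theta\rangle^{2k}=\frac{\E\langle b,g\rangle^{2k}}{\E|g|^{2k}}\leq\E\bigl\langle b,g/\sqrt d\bigr\rangle^{2k}.
\]

\noindent\emph{Step 3: the bound on $M$.}
By \eqref{eq:polar}, $M$ has the law of $\max_{t\in T}\bigl|\sum_j|Y_j|\langle\phi_j(t),\theta_j\rangle\bigr|$. Since $|\phi_j(t)|\leq2^{-Hj}$ by \eqref{eq:tail}, this maximum is at most
\[
\max_{t\in T}\Bigl|\sum_{j<\ell_n}\min\bigl\{|Y_j|,12\cdot2^j\bigr\}\langle\phi_j(t),\theta_j\rangle\Bigr|
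+\sum_{j<\ell_n}2^{-Hj}\bigl(|Y_j|-12\cdot2^j\bigr)_+.
\]
The second term has mean $\Oo(1)$ by \eqref{eq:excess}, so it is at most $\sqrt{\log n}$ with high probability. Conditionally on $(Y_j)_j$, the sum in the first term has variance proxy
\[
\sum_{j<\ell_n}(12\cdot2^j)^2\,\frac{2^{-2Hj}}{2^j}=144\sum_{j<\ell_n}2^{(1-2H)j}\lesssim V_n.
\]
By \eqref{eq:union}, the first term is $\Oo(\sqrt{V_n\log n})$ with high probability.
\end{proof}

\begin{remark}[Wavelet input]\label{rem:input}
The proof used the blocks only through Lemma~\ref{lem:rep}, and a constant factor in \eqref{eq:tail} does no harm. In the model of \citet{luo2026}, the input is the i.i.d.\ $N(0,1)$ coefficients of each path in a series with terms $G_{j,k}(t)=2^{-Hj}(\Psi(2^jt-k)-\Psi(-k))$, where $j,k\in\mathbb Z$ and $\Psi$ is a Schwartz function. List these coefficients so that each set
\[
\mathcal I_\ell\coloneqq\bigl\{(j,k):-\ell/(1-H)\leq j\leq\ell,\ |k|\leq2^j+2^{\ell/2}\bigr\}
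\]
is an initial segment. We have $|\mathcal I_\ell|\lesssim2^\ell$. The decay of $\Psi$ and $\Psi'$ gives $\sum_kG_{j,k}(t)^2\lesssim\min\{2^{-2Hj},2^{2(1-H)j}\}$ on $[0,1]$, with an extra factor $2^{-2\ell}$ when the sum is restricted to $|k|>2^j+2^{\ell/2}$. So the terms outside $\mathcal I_\ell$ have total variance $\Oo(2^{-2H\ell})$. Cutting the list into blocks of sizes $1,2,4,\ldots$ gives \eqref{eq:tail} up to a constant, and \eqref{eq:alg} applies unchanged.
\end{remark}

\subsection{The lower bound}\label{subsec:lb}

\begin{proposition}\label{prop:lower}
With $\kappa$ as in \eqref{eq:lnd}, we have $\Pp\{\disc(f_1,\ldots,f_n)\leq\kappa n^{1/2-H}/4\}\leq2^{-n}$. If $H=1/2$ and $0<a<a_0$, then $\Pp\{\disc(f_1,\ldots,f_n)\leq a\}=o(1)$.
\end{proposition}

\begin{proof}
Each fixed signed sum has the law of $\sqrt n\,f$, so
\begin{equation}\label{eq:first}
\Pp\{\disc(f_1,\ldots,f_n)\leq a\}\leq2^n\,\Pp\bigl\{\|f\|_\infty\leq a/\sqrt n\bigr\}.
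\end{equation}
Reveal $f(1/n),f(2/n),\ldots,f(1)$ in order. By \eqref{eq:lnd}, each value is conditionally Gaussian with standard deviation at least $\kappa n^{-H}$. Its absolute value is thus at most $\kappa n^{-H}/4$ with conditional probability at most $1/4$. Hence $\Pp\{\|f\|_\infty\leq\kappa n^{-H}/4\}\leq4^{-n}$, and the first claim follows.

Now let $H=1/2$ and $a<a_0$. Choose $\alpha\in(0,\pi/2)$ with $\alpha^2/(2a^2)>\log2$, and put $\lambda\coloneqq\alpha\sqrt n/a$. Since $f$ is a Brownian motion, $e^{\lambda^2t/2}\cos(\lambda f(t))$ is a martingale. Stop it when $|f|$ first exceeds $a/\sqrt n$, or at time $1$ if that comes first. Up to this time the cosine is at least $\cos\alpha>0$, so optional stopping gives
\[
1\geq e^{\lambda^2/2}\cos\alpha\cdot\Pp\bigl\{\|f\|_\infty\leq a/\sqrt n\bigr\}.
\]
The right side of \eqref{eq:first} is therefore at most $2^ne^{-n\alpha^2/(2a^2)}/\cos\alpha=o(1)$.
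\end{proof}

\section{Conclusion}\label{sec:con}

The upper bounds for balancing fBm follow from the variance estimate \eqref{eq:tail}, a short second-moment computation and the rule \eqref{eq:alg}. Two gaps in Theorem~\ref{thm:main} are not addressed by this argument. The upper and lower bounds on the discrepancy still differ by logarithmic factors. Moreover, for $H>1/2$ the discrepancy tends to zero while the guarantee of the algorithm does not, and it would be interesting to know how close an efficient offline algorithm can come to $n^{1/2-H}$.

\end{document}
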